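\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\tilde{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\newcommand{\Dpc}{\mathrm{D}_{\mathrm{pc}}}
\newcommand{\Dlb}{\mathrm{D}^{\mathrm{lb}}_{\mathrm{pc}}}
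\newcommand{\Cech}{\check{\mathrm{C}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof of the semi-orthogonal decomposition for weighted blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's semi-orthogonal decomposition for the blowup of an algebraic stack in a Koszul-regular weighted centre. It rests on one Tor computation over a polynomial ring, and needs neither conservative descent nor the theory of compact objects.
\end{abstract}
\maketitle

\section{Introduction}

Weighted blowups are a common generalisation of ordinary blowups and root stacks. They are the basic operation in the resolution algorithm of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}, and their foundations are developed by Quek and Rydh \cite{QR}. Their effect on derived categories was determined by Li \cite[Theorem 1.1]{Li}. The aim of this note is to prove Li's theorem more simply.

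All pullbacks, pushforwards and tensor products of complexes on stacks are derived. We write $\Dpc$ for pseudo-coherent complexes and $\Dlb$ for the locally bounded ones among them.

\begin{theorem}\label{thm-main}
Let $d_0,\dots,d_n$ be positive integers with sum $N$. On an algebraic stack $X$, consider a weighted centre $\I_\bullet$ given smooth-locally by $\sum_{k=0}^n(f_k,d_k)$, with $f_0,\dots,f_n$ Koszul-regular. Put $Z=V(\I_1)$, and name the maps relating the blowup $\X$ and its exceptional divisor $E$ as follows:
\[\begin{tikzcd}
E \arrow[r, hook,"j"]\arrow[d, "p"'] & \X \arrow[d, "\pi"] \\
Z\arrow[r,hook, "i"] & X.
\end{tikzcd}\]
Let $\D$ be any of $\Dqc$, $\Perf$, $\Dpc$, $\Dlb$. Then the functors
\[
\Phi_0=\pi^*\colon \D(X)\to\D(\X),\qquad
\Phi_r=j_*\bigl(p^*(-)\otimes\O_E(r)\bigr)\colon \D(Z)\to \D(\X),
\]
where $1-N\le r\le -1$, are fully faithful and give a semi-orthogonal decomposition
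\[\D(\X)=\langle \im\Phi_{1-N},\dots,\im\Phi_{-1},\im\Phi_0\rangle .\]
\end{theorem}

If $X$ is quasi-compact and locally noetherian, so are $Z$ and $\X$, and on all three we have $\Dpc=\D^-_{\mathrm{Coh}}$ and $\Dlb=\D^b_{\mathrm{Coh}}$. Thus Theorem \ref{thm-main} contains all four cases of Li's statement, in which $X$ is assumed quasi-compact.

From \cite{Li} we keep the use of the extended Rees algebra, of its local cohomology, and of the Koszul complex on its generators. We shorten the proof in three places.

\emph{Cohomology.} Li starts from two structure theorems of \cite{QR}, on the extended Rees algebra and on the weighted normal cone. He then proves that the relations of the Rees algebra are Koszul-regular, and computes local cohomology by a spectral sequence. We show in a few lines that the extended Rees algebra is a Tor-independent base change of a polynomial ring (Lemma \ref{lem-tor}). This replaces all four steps, and the cohomology can be read off from degrees of monomials. Koszul-regularity is used nowhere else.

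\emph{The decomposition.} In \cite{Li} it is first obtained over an affine base, from a weighted Beilinson theorem and arguments of Bergh and Schn\"urer, and then globalised by their conservative descent \cite{BS}. We construct it directly on $\X$ by taking cones of counit maps. The only things checked locally are properties of individual objects and morphisms, so no decomposition has to be descended. Nor do we need to decompose $\D(E)$.

\emph{Finiteness.} Li treats perfect complexes using Neeman's results on compact objects, and coherent ones using the coherence theorem for proper morphisms of stacks. Here one elementary approximation argument covers both (Proposition \ref{prop-affine}), with no noetherian hypothesis.

Beyond textbook homological algebra, we quote only the basic properties of pushforward on stacks and duality for a Cartier divisor. Both are stated in \S\ref{sec-functors}, and both are also inputs to \cite{Li}.

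The decomposition in turn determines the relative dualising sheaf.

\begin{theorem}\label{thm-dual}
In the setting of Theorem \ref{thm-main}, the functor $\G\mapsto\pi^*\G\otimes\O_{\X}((N-1)E)$ is right adjoint to $\pi_*\colon\Dqc(\X)\to\Dqc(X)$.
\end{theorem}

This is the second theorem of \cite{Li}, where $X$ is required to be concentrated with quasi-finite and separated diagonal.

\subsection{Related Results}
The blowup formula for smooth varieties is due to Orlov \cite{Orlov}. For regular immersions of schemes it is essentially contained in work of Thomason \cite{Thomason}. Root stacks were treated by Ishii and Ueda \cite{IU} and by Bergh, Lunts and Schn\"urer \cite{BLS}, and both cases are proved for algebraic stacks in \cite{BS}. For toric birational maps see Kawamata \cite{Kawamata}, and for the K-theory of weighted blowups see \cite{ACLP}.

Our ingredients have precedents in the unweighted case. Comparing a regular sequence with the coordinates of affine space is a classical device (compare \cite[Expos\'e VII]{SGA6} and \cite{Thomason}), and Kerz, Strunk and Tamme \cite{KST} define derived blowups by this base change. The closest in spirit is Khan's proof of the blowup formula for derived stacks \cite{Khan}, which also works with global functors and checks their properties locally. Our Lemma \ref{lem-twists} is a weighted form of two lemmas of Lurie used in \cite[\S3]{Khan}, and a variant of the generation lemmas of \cite[\S4]{Li}.

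Approximation by perfect complexes is familiar from Lipman and Neeman \cite{LN}. The non-noetherian pseudo-coherent case was set aside in \cite{Li} for lack of a finiteness theorem. General theorems of this kind have since been proved by Hall and Li \cite{HL}, so we claim no novelty for that extension, although we do not use their work.

\section{Preliminaries}

\subsection{Weighted Blowups}
We use the definitions of \cite{QR} and \cite[\S2.1]{Li}. A weighted centre $\I_\bullet$ is a decreasing multiplicative filtration of $\O_X$ by quasi-coherent ideals, with finitely generated Rees algebra. We set $\I_m=\O_X$ for $m\le0$. Write $\bd=(d_0,\dots,d_n)$. The centre $\sum_k(f_k,d_k)$ is the one with
\[\I_m=\bigl(f^a : a\in\Z_{\ge0}^{n+1},\ a\cdot\bd\ge m\bigr),\qquad f^a=f_0^{a_0}\cdots f_n^{a_n}.\]
The sequence $f_0,\dots,f_n$ is \emph{Koszul-regular} if its Koszul complex has no homology in positive degrees.

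For a $\Z$-graded ring or quasi-coherent algebra $C$, put
\[\Proj C=[(\Spec C\setminus V(C_{>0}))/\Gm].\]
The shifted module $C(r)$ defines a line bundle $\O(r)$, and $\F(r)$ means $\F\otimes\O(r)$.

\begin{definition}
The \emph{extended Rees algebra} is $A=\bigoplus_{m\in\Z}\I_mt^m\subseteq\O_X[t^{\pm1}]$. With $s=t^{-1}\in A_{-1}$, the \emph{weighted blowup} and its \emph{exceptional divisor} are
\[\X=\Proj A,\qquad E=\Proj(A/sA).\]
\end{definition}

As $s$ is a nonzerodivisor, $E$ is an effective Cartier divisor and $\O_{\X}(E)=\O(-1)$. The map $p$ comes from $(A/sA)_0=\O_X/\I_1$. These constructions commute with flat base change on $X$.

By \emph{the affine case} we mean that $X=\Spec R$ and $\I_\bullet=\sum_k(f_k,d_k)$ for a Koszul-regular sequence in $R$. Then $A$ is generated over $R$ by $s$ and the elements $x_k=f_kt^{d_k}$, so $V(A_{>0})=V(x_0,\dots,x_n)$.

\subsection{Derived Functors and Semi-orthogonal Decompositions}\label{sec-functors}
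We use Hall and Rydh's notion of a \emph{concentrated} morphism. A quasi-compact and quasi-separated morphism is concentrated if it is representable, or if it has affine target and finite cohomological dimension. The property is stable under composition and base change, and is smooth-local on the target \cite[Lemma 2.5]{HR}.

\begin{theorem}[{\cite[Theorem 2.6, Corollary 4.12]{HR}}]\label{thm-HR}
For a concentrated morphism $g\colon Y\to S$, the right adjoint $g_*\colon\Dqc(Y)\to\Dqc(S)$ of $g^*$ has the following properties.
\begin{enumerate}
\item It commutes with flat base change.
\item The projection formula $g_*\F\otimes\G\cong g_*(\F\otimes g^*\G)$ holds.
\item It preserves $\Dqc^{\ge m}$. If $S$ is quasi-compact, there is an integer $c$ such that $g_*$ sends $\Dqc^{\le m}$ into $\Dqc^{\le m+c}$ for all $m$.
\end{enumerate}
\end{theorem}

For a graded ring $C$, quasi-coherent sheaves on $W=[\Spec C/\Gm]$ are graded $C$-modules. Their global sections are the elements of degree zero, and they have no higher cohomology. So $W$ is concentrated over any affine base, and
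\begin{equation}\label{eq-graded}
\Hom(\O(-r)[-m],\M)=\cH^m(\M)_r\qquad\text{for }\M\in\Dqc(W).
\end{equation}
(Part (iii) reduces this to bounded below $\M$.) In the affine case, $\X$ and $E$ are quasi-compact open substacks of such stacks $W$. Hence $\pi$ and $p$ are always concentrated. So are the closed immersions $i$ and $j$, whose pushforwards are moreover $t$-exact and detect zero objects.

The next lemma is standard; compare \cite[\S4]{BLS}.

\begin{lemma}\label{lem-divisor}
The functor $j_*\colon\Dqc(E)\to\Dqc(\X)$ has a right adjoint $j^!$ with $j^!\F\cong j^*\F(-1)[-1]$. The counit lies in a distinguished triangle
\begin{equation}\label{eq-counit}
j_*j^!\F\longrightarrow\F\longrightarrow\F(-1)\longrightarrow j_*j^!\F[1].
\end{equation}
\end{lemma}
\begin{proof}
For any finite morphism $j$ with $j_*\O$ perfect, the right adjoint exists and satisfies $j^!\F\cong j^!\O\otimes j^*\F$ \cite[Theorem 4.14]{HR}. Composing adjunctions, $j_*j^!$ is right adjoint to $j_*j^*\cong(-)\otimes j_*\O_E$. Thus $j_*j^!\F\cong R\mathcal{H}om(j_*\O_E,\F)$, with counit induced by $\O\to j_*\O_E$. The sequence $0\to\O(1)\to\O\to j_*\O_E\to0$ now gives \eqref{eq-counit}, with second map $s$. Taking $\F=\O$ gives $j^!\O\cong\O_E(-1)[-1]$.
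\end{proof}

A complex on an affine scheme is \emph{pseudo-coherent} if for every $m$ it receives a map from a perfect complex with cone in $\Dqc^{\le m}$. On a stack, being perfect, pseudo-coherent or locally bounded is tested on smooth affine charts. Pseudo-coherent complexes form a triangulated subcategory stable under pullback, and the top cohomology sheaf of such a complex is of finite type.

A \emph{semi-orthogonal decomposition} of a triangulated category is a finite sequence of right admissible triangulated subcategories which generate it as a triangulated category, with no nonzero maps from a later one to an earlier one. We use the usual criterion in the following form.

\begin{lemma}\label{lem-formal}
For $1-N\le r\le0$, let $\Phi_r\colon\T_r\to\T$ be triangulated functors with right adjoints $\Psi_r$. Assume that
\begin{enumerate}[label=\normalfont(\alph*)]
\item each unit $\id\to\Psi_r\Phi_r$ is an isomorphism;
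\item $\Psi_q\Phi_r=0$ for $r<q$;
\item an object killed by every $\Psi_r$ is zero.
\end{enumerate}
Then the $\Phi_r$ are fully faithful and $\T=\langle\im\Phi_{1-N},\dots,\im\Phi_0\rangle$.
\end{lemma}
\begin{proof}
Full faithfulness and right admissibility follow from (a), and semi-orthogonality from (b). Given $\F_0\in\T$, define $\F_{r-1}$ for $r=0,-1,\dots,1-N$ as the cone of the counit $\Phi_r\Psi_r\F_r\to\F_r$. Then $\Psi_r\F_{r-1}=0$ by (a), and $\Psi_q\F_{r-1}\cong\Psi_q\F_r=0$ for $q>r$ by (b) and induction. So $\F_{-N}=0$ by (c), and $\F_0$ is an iterated extension of the objects $\Phi_r\Psi_r\F_r$.
\end{proof}

\section{A cohomology computation}

This section proves the following.

\begin{proposition}\label{prop-coh}
In the setting of Theorem \ref{thm-main}:
\begin{enumerate}
\item for $1-N\le r\le0$, the section $s^{-r}$ induces an isomorphism $\O_X\to\pi_*\O_{\X}(r)$;
\item the unit $\O_Z\to p_*\O_E$ is an isomorphism, and $p_*\O_E(r)=0$ for $1-N\le r\le-1$;
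\item $p$ is flat and $\pi$ has finite Tor-dimension.
\end{enumerate}
\end{proposition}

By flat base change these assertions are smooth-local on $X$, so we work in the affine case. We compare $A$ with the extended Rees algebra of the origin in affine space. Let
\[P=\Z[y_0,\dots,y_n],\qquad B=\Z[s,x_0,\dots,x_n],\qquad \deg s=-1,\quad\deg x_k=d_k.\]
Make $R$ and $B$ into $P$-algebras by $y_k\mapsto f_k$ and $y_k\mapsto x_ks^{d_k}$ respectively.

\begin{lemma}\label{lem-tor}
We have $\Tor^P_{>0}(R,B)=0$, and the graded map $R\otimes_PB\to A$ given by $s\mapsto t^{-1}$ and $x_k\mapsto f_kt^{d_k}$ is an isomorphism.
\end{lemma}
\begin{proof}
For $m\in\Z$, let $J_m\subseteq P$ be the ideal spanned by the monomials $y^a$ with $a\cdot\bd\ge m$. The rule $y^a\mapsto x^as^{a\cdot\bd-m}$ is an isomorphism of $P$-modules $J_m\cong B_m$. It identifies the degree $m$ part of our map with the natural surjection $R\otimes_PJ_m\to J_mR=\I_m$.

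The Koszul complex on $y_0,\dots,y_n$ resolves $\Z=P/(y_0,\dots,y_n)$, so Koszul-regularity says exactly that $\Tor^P_{>0}(R,\Z)=0$. Each $J_l/J_{l+1}$ is a direct sum of copies of this module $\Z$, and $J_l=P$ for $l\le 0$. By induction, $\Tor^P_{>0}(R,P/J_m)=0$ for all $m$. The long exact sequence for $0\to J_m\to P\to P/J_m\to0$ now shows that $\Tor^P_{>0}(R,J_m)=0$ and that $R\otimes_PJ_m\to R$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-coh}]
Lemma \ref{lem-tor} gives
\[A/sA=R\otimes_PB/sB=(R/\I_1)[x_0,\dots,x_n],\]
so $p$ is flat. It also gives $M\otimes^L_RA\cong M\otimes^L_PB$ for every $R$-module $M$. Since $P$ has finite global dimension, (iii) follows.

For a graded $B$-algebra $C$, consider the augmented \v{C}ech complex
\[\Cech(C)=\Bigl[\,C\to\bigoplus_kC_{x_k}\to\bigoplus_{k<l}C_{x_kx_l}\to\dots\to C_{x_0\cdots x_n}\Bigr].\]
When $C$ is $A$ or $A/sA$, the open substacks $[\Spec C_{x_k}/\Gm]$ cover $\Proj C$, and neither they nor their intersections have higher quasi-coherent cohomology. So $C_r\to R\Gamma(\Proj C,\O(r))$ is an isomorphism precisely when $\Cech(C)_r$ is acyclic. Parts (i) and (ii) will follow once we prove this acyclicity for $r>-N$.

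Suppose first that $C=\Lambda[x_0,\dots,x_n]$ is a polynomial ring over a ring $\Lambda$ graded in degrees $\le0$. Then $\Cech(C)$ is the tensor product over $\Lambda$ of the split injections $\Lambda[x_k]\to\Lambda[x_k^{\pm1}]$. Its cohomology is therefore the free $\Lambda$-module on the monomials $x^{-a}$ with all $a_k\ge1$, which lies in degrees $\le-N$. This proves the acyclicity for $C=A/sA$ and for $C=B$.

Finally, $\Cech(A)_r=R\otimes_P\Cech(B)_r$. The terms of $\Cech(B)_r$ are sums of graded pieces of localisations of $B$, so $\Tor^P_{>0}(R,-)$ vanishes on them by Lemma \ref{lem-tor}. A bounded acyclic complex of such modules stays acyclic after applying $R\otimes_P-$.
\end{proof}

\section{The Affine Case}

We remain in the affine case. Let $g\colon Y\to S$ stand for either $\pi$ or $p$, so that $S$ is affine and $Y=\Proj C$ with $C=A$ or $C=A/sA$.

\begin{lemma}\label{lem-twists}\leavevmode
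\begin{enumerate}
\item The triangulated subcategory $\mathsf{L}\subseteq\Dqc(Y)$ generated by $\O(1-N),\dots,\O(-1),\O$ contains $\O(r)$ for all $r\in\Z$.
\item For $\F\in\Dqc(Y)$ and $m\in\Z$, the sheaf $\cH^m(\F)$ is the sum of the images of $\cH^m(\varphi)$, as $\varphi$ runs over all maps $\O(r)[-m]\to\F$ with $r\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sections $x_k$ have no common zero on $Y$, so for every $r$ their Koszul complex
\[0\to\O(r-N)\to\dots\to\bigoplus_k\O(r-d_k)\to\O(r)\to0\]
is exact. Its inner terms are sums of sheaves $\O(l)$ with $r-N<l<r$. The claim follows by induction on $r$, upwards and downwards.

(ii) Let $u\colon Y\to[\Spec C/\Gm]$ be the inclusion, a quasi-compact open immersion. By \eqref{eq-graded}, every homogeneous element of $\cH^m(u_*\F)$ comes from a map $\O(r)[-m]\to u_*\F$. These elements generate the module. Now restrict to $Y$, where $u^*u_*\F\cong\F$.
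\end{proof}

\begin{proposition}\label{prop-affine}
Let $\F\in\Dqc(Y)$.
\begin{enumerate}
\item If $g_*(\F(l))=0$ for $0\le l\le N-1$, then $\F=0$.
\item If $\F$ is pseudo-coherent, so is $g_*\F$. If $\F$ is perfect, so is $g_*\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The hypothesis says that $\F$ receives no nonzero map from an object of $\mathsf{L}$. By Lemma \ref{lem-twists}, all its cohomology sheaves vanish.

(ii) Let $\F$ be pseudo-coherent. We claim that for every $m$ there is a triangle
\[\Q_m\to\F\to\F_m\to\Q_m[1],\qquad\Q_m\in\mathsf{L},\quad\F_m\in\Dqc^{\le m}(Y).\]
As $Y$ is quasi-compact, $\Q_m=0$ will do for $m\gg0$. Suppose the triangle is given for $m$. Then $\F_m$ is pseudo-coherent, so $\cH^m(\F_m)$ is of finite type. By Lemma \ref{lem-twists}(ii) there is a finite sum $\mathcal{V}$ of sheaves $\O(r)$ and a map $\mathcal{V}[-m]\to\F_m$ which is surjective on $\cH^m$. Its cone $\F_{m-1}$ lies in $\Dqc^{\le m-1}$. By the octahedral axiom, the fibre $\Q_{m-1}$ of $\F\to\F_m\to\F_{m-1}$ is an extension of $\mathcal{V}[-m]$ by $\Q_m$, so it lies in $\mathsf{L}$. This proves the claim.

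By Proposition \ref{prop-coh}, $g_*$ sends each of $\O(1-N),\dots,\O$ to $\O_S$ or to $0$. Hence $g_*\Q_m$ is perfect. The cone of $g_*\Q_m\to g_*\F$ lies in $\Dqc^{\le m+c}$, with $c$ as in Theorem \ref{thm-HR}(iii). So $g_*\F$ is pseudo-coherent.

If $\F$ is perfect, then $\F^\vee$ has finite Tor-amplitude, and the same bound gives
\[\Hom(\F,\F_m)=H^0\bigl(g_*(\F^\vee\otimes\F_m)\bigr)=0\qquad\text{for }m\ll0.\]
For such $m$ the triangle splits, so $g_*\F$ is a direct summand of $g_*\Q_m$ and is perfect.
\end{proof}

\section{The General Case}

Now let $X$ be arbitrary. On $\Dqc$, the functors $\Phi_r$ have the right adjoints
\[\Psi_0=\pi_*,\qquad\Psi_r\F=p_*\bigl((j^!\F)(-r)\bigr)\quad(r<0).\]

\begin{lemma}\label{lem-preserve}
For each $\D$ in Theorem \ref{thm-main}, the functors $\Phi_r$ and $\Psi_r$ preserve $\D$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-divisor}, it is enough to treat pullback and pushforward along $\pi$, $p$ and $j$. Pullbacks preserve perfect and pseudo-coherent complexes. They preserve local boundedness because all three maps have finite Tor-dimension, by Proposition \ref{prop-coh}(iii) and because $E$ is a Cartier divisor.

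For pushforwards the question is smooth-local on the target. Local boundedness is preserved by Theorem \ref{thm-HR}(iii). The functors $\pi_*$ and $p_*$ preserve perfect and pseudo-coherent complexes by Proposition \ref{prop-affine}(ii). So does $j_*$: locally it is restriction of scalars along $T\to T/hT$ for a nonzerodivisor $h$, and finite projective $T/hT$-modules are perfect over $T$.
\end{proof}

We record two consequences of the projection formula. First, for $\G\in\Dqc(Z)$, Proposition \ref{prop-coh}(ii) gives
\begin{equation}\label{eq-p}
\G\xrightarrow{\ \sim\ }p_*p^*\G,\qquad p_*\bigl((p^*\G)(l)\bigr)=0\quad\text{for }1-N\le l\le-1.
\end{equation}
Second, since $ip=\pi j$, for $\K\in\Dqc(E)$ and $l\in\Z$ we have
\begin{equation}\label{eq-square}
i_*p_*(\K(l))\cong\pi_*\bigl((j_*\K)(l)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We check conditions (a)--(c) of Lemma \ref{lem-formal} for $\Dqc$. By Lemma \ref{lem-preserve}, the adjunctions restrict to the full subcategories $\D$, and the three conditions are then inherited.

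\emph{Conditions \textup{(a)} and \textup{(b)}.} The unit $\id\to\Psi_0\Phi_0$ is an isomorphism by Proposition \ref{prop-coh}(i) and the projection formula. For $1-N\le r\le-1$ we have $\Psi_0\Phi_r\G\cong i_*p_*((p^*\G)(r))=0$ by \eqref{eq-p}.

Now let $1-N\le r\le q\le-1$. Put $\M=(p^*\G)(r)$, and let $\K$ be the cone of the unit $\eta\colon\M\to j^!j_*\M$. The map $j_*\eta$ is a section of the counit $j_*j^!j_*\M\to j_*\M$, so its cone is the fibre of that counit. By \eqref{eq-counit}, this means that
\[j_*\K\cong(j_*\M)(-1)[-1].\]
Applying \eqref{eq-square} to $\K$ and to $\M$, we obtain
\[i_*p_*(\K(-q))\cong i_*p_*\bigl((p^*\G)(r-q-1)\bigr)[-1].\]
This vanishes by \eqref{eq-p}, because $1-N\le r-q-1\le-1$. Hence $p_*(\K(-q))=0$, and $\eta$ induces an isomorphism
\[p_*\bigl((p^*\G)(r-q)\bigr)\xrightarrow{\ \sim\ }\Psi_q\Phi_r\G.\]
If $r<q$, the source is zero by \eqref{eq-p}, which proves (b). If $r=q$, composing with the isomorphism $\G\to p_*p^*\G$ gives the unit $\G\to\Psi_r\Phi_r\G$, which proves (a).

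\emph{Condition \textup{(c)}.} Let $\F\in\Dqc(\X)$ and $1\le l\le N-1$. Twist \eqref{eq-counit} by $\O(l)$ and apply $\pi_*$. By \eqref{eq-square}, the result is a triangle
\[i_*\Psi_{-l}\F\longrightarrow\pi_*(\F(l))\longrightarrow\pi_*(\F(l-1))\longrightarrow i_*\Psi_{-l}\F[1].\]
If every $\Psi_r$ kills $\F$, it follows that
\[\pi_*(\F(N-1))\cong\dots\cong\pi_*(\F(1))\cong\pi_*\F=0.\]
By flat base change, this vanishing persists over every smooth affine chart of $X$ on which the centre has the given form. Proposition \ref{prop-affine}(i) shows that $\F$ vanishes over each such chart, so $\F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
For $\G\in\Dqc(X)$ put $\G'=(\pi^*\G)(1-N)=\pi^*\G\otimes\O_{\X}((N-1)E)$. Proposition \ref{prop-coh}(i) and the projection formula give a natural isomorphism $\pi_*\G'\cong\G$. It therefore suffices to prove that
\[\pi_*\colon\Hom(\F,\G')\longrightarrow\Hom(\pi_*\F,\pi_*\G')\]
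is bijective for all $\F\in\Dqc(\X)$. By Theorem \ref{thm-main} and the five lemma, we may take $\F=\Phi_r\M$ with $1-N\le r\le0$.

For $r=0$, the isomorphism $\M\cong\pi_*\pi^*\M$ identifies the map with the adjunction bijection. For $r<0$, the target is zero because $\pi_*\Phi_r=0$. The source is $\Hom(\M,\Psi_r\G')$, and Lemma \ref{lem-divisor} gives
\[\Psi_r\G'\cong p_*\bigl((p^*i^*\G)(-N-r)\bigr)[-1].\]
This is zero by \eqref{eq-p}, since $1-N\le-N-r\le-1$.
\end{proof}

\end{document}
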